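# Relaxation time of a heavy impurity in a 1D anharmonic oscillator chain: rigorous results

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically an impurity of mass $M\ge1$ in an infinite Fermi-Pasta-Ulam $\beta$ chain at temperature $T$, with no noise and no ergodic hypothesis. For all masses and temperatures we prove that the impurity diffuses normally and that its relaxation time lies between $0.854\,M/2c$ and $M/2c$, where $c$ is the thermodynamic sound speed. This accounts for the crossover previously attributed to the onset of chaos, and fixes the high-energy exponents of the relaxation time and the diffusion coefficient at $-1/4$ and $3/4$. Both quantities are determined exactly through third order in $\beta T$. The momentum converges to an Ornstein-Uhlenbeck process when $M\to\infty$ and $\beta T\to0$ at arbitrary relative rates.

PACS numbers: 05.40.Jc, 05.45.Jn, 05.20.-y

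## I. Introduction

It is a long-standing question how much a Brownian particle reveals about the dynamics of its bath. An experiment was interpreted as evidence of microscopic chaos [1], but a nonchaotic model gave the same signal [2]. Even a harmonic chain makes a heavy impurity obey a Langevin equation [3].

Romero-Bastida and Braun [4] examined this question by placing the impurity in a Fermi-Pasta-Ulam (FPU) chain. In their simulations the relaxation time $\tau$ of the momentum autocorrelation function (MACF) followed two power laws in the energy density $\epsilon$, with exponents $-0.017$ below $\epsilon\approx1$ and $-0.136$ above. The diffusion coefficient followed the single law $D\propto\epsilon^{0.964}$. They ascribed the change in $\tau$ to the passage from regular to chaotic motion. A later study, reaching $\epsilon=100$, found $-0.182$ for the second exponent and associated the crossover with the strong stochasticity threshold [5].

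For equal masses, Roy *et al.* [6] obtained $D=T/2c$ from linearized fluctuating hydrodynamics and confirmed it numerically. The same speed $c$ appears in effective phonon theory [7]. These arguments are not rigorous. The proofs known to us for one-dimensional Hamiltonian baths require the bath to be solvable. They cover the harmonic chain [3], the ideal gas, where there are mass-independent bounds on $D$ [8], and the equal-mass Toda lattice, where a tagged particle has recently been shown to converge to Brownian motion [9].

In this paper we treat the nonintegrable model of Ref. [4] itself. We bound the friction at all masses and temperatures (Theorem 1), prove normal diffusion (Theorem 2), extend the harmonic Langevin limit to weakly anharmonic chains with no restriction on the time scale (Theorem 3), and compute $\tau$ and $D$ through third order (Theorem 4). Variational resolvent bounds are a known tool for stochastic lattice models [10]. The seminorm of Sec. V is standard in hydrodynamics [11], and perturbation theory in the Gibbs norm has been used to construct adiabatic invariants [12].

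## II. The Model

Let $V(r)=r^2/2+\beta r^4/4$ with $\beta>0$, and $r_j=x_{j+1}-x_j$. The equations of motion are

$$
\dot r_j=\frac{p_{j+1}}{m_{j+1}}-\frac{p_j}{m_j},\qquad \dot p_j=V'(r_j)-V'(r_{j-1}),\qquad j\in\mathbb Z, \tag{1}
$$

with $m_0=M\ge1$ and $m_j=1$ otherwise. We write $X=x_0$ and $P=p_0$. In the Gibbs state all variables are independent: $p_j$ is centered Gaussian with variance $m_jT$, and $r_j$ has density proportional to $e^{-V/T}$.

Our results hold for every stationary solution of (1) with this one-time law. Such solutions exist (see also Ref. [13]). Indeed, on a finite ring the flow in the variables $(r,p)$ preserves the product measure. The moments of the time derivatives are therefore bounded uniformly in time and size, so the path laws are tight, and any limit solves (1).

We write $\langle\cdot\rangle$ for the average, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product and norm, and $\|\cdot\|_q$ for the $L^q$ norm. The generator $L$ of time shifts is skew-adjoint. It acts by the chain rule on local polynomials and, being closed, on the exponentially convergent series used below. Time shifts are isometries, so $\lambda(\lambda-L)^{-1}$ is a contraction in $L^q$ for $\lambda>0$ and $q\ge1$. Constants $C$ are absolute, and constants $C_q$ depend only on $q$.

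Put $s=\langle r^2\rangle$ and $\kappa=\langle r^4\rangle/s^2$. Integration by parts gives $\langle rV'\rangle=T$ and $\langle V'^2\rangle=T\langle V''\rangle$. We define

$$
c^2=\frac Ts=1+\kappa\beta s,\qquad c_+^2=\langle V''\rangle=1+3\beta s,\qquad w(r)=V'(r)-c^2r .
$$

Then $\langle w\rangle=\langle rw\rangle=0$ and $\langle w^2\rangle=T(c_+^2-c^2)$. In particular $\kappa\le3$ and $c\le c_+$. In terms of $y=r/\sqrt s$,

$$
w=c\sqrt T\,b\,h(y),\qquad h(y)=y^3-\kappa y,\qquad b=\frac{\beta T}{c^4}<\frac1\kappa . \tag{2}
$$

Comparing the two expressions for $\langle w^2\rangle$ gives $3-\kappa=b\langle h^2\rangle$. The law of $y$ is log-concave with unit variance, so each of its moments is bounded uniformly in $\beta$ and $T$.

**Lemma 1.** *For all $\beta$ and $T$, $\kappa\ge\kappa_\infty=\Gamma(1/4)^2/[4\Gamma(3/4)^2]=2.1884\ldots$, and $c/c_+>0.854$.*

*Proof.* The density of $y$ is $\varphi\propto e^{-a_2y^2-a_4y^4}$ with $a_2>0$. Let $\varphi_\infty\propto e^{-a_\infty y^4}$ have unit variance. Its fourth moment is $\kappa_\infty$. If $a_4\ge a_\infty$, then $\varphi/\varphi_\infty$ would decrease strictly in $|y|$ and the variances could not agree. Hence $a_4<a_\infty$, and

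$$
0\le\int(\varphi-\varphi_\infty)\ln(\varphi/\varphi_\infty)\,dy=(a_\infty-a_4)(\kappa-\kappa_\infty).
$$

Finally $c^2/c_+^2\ge\kappa/3\ge\kappa_\infty/3>0.854^2$. ∎

The MACF is $\rho(t)=\langle P(t)P(0)\rangle/MT$. Its Laplace transform defines the friction function $\gamma_M$:

$$
\hat\rho(\lambda)=\int_0^\infty e^{-\lambda t}\rho(t)\,dt=\frac{M}{M\lambda+\gamma_M(\lambda)} .
$$

If $\rho(t)=e^{-t/\tau}$, then $\gamma_M\equiv M/\tau$. We do not assume exponential decay. At fixed $\beta$ and $T$, we call $\gamma$ a *friction coefficient* if it is the limit of $\gamma_{M_n}(\lambda_n)$ along some sequences $\lambda_n\to0$ and $M_n\ge1$, and we set

$$
\tau/M=D/T=1/\gamma .
$$

For fixed $M$ these are the Green-Kubo definitions in the Abel sense. The choice $\lambda\propto1/M$ probes the relaxation scale of a very heavy impurity. Every statement below about $\tau$ and $D$ holds for all such limits.

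## III. Dynamics in Phase Space

We compare the true trajectory with that of a harmonic chain of stiffness $c^2$ started at the same phase point. For the true motion let

$$
U=\int_0^\infty e^{-\lambda t}P(t)\,dt=(\lambda-L)^{-1}P .
$$

Let $\zeta\in(0,1)$ solve $c^2(1-\zeta)^2=\lambda^2\zeta$, and put

$$
\gamma^0_c(\lambda)=\frac{2c^2(1-\zeta)}{\lambda}=\sqrt{\lambda^2+4c^2}-\lambda,\qquad R=\frac{M}{M\lambda+\gamma_c^0(\lambda)},\qquad d_j=\zeta^{|j|}-\zeta^{|j+1|}.
$$

Note that $R\le\min(1/\lambda,M/2c)$. The harmonic counterpart of $U$ is the linear function of the initial data

$$
u=u_p+u_r,\qquad u_p=R\sum_j\zeta^{|j|}p_j,\qquad u_r=\frac{Rc^2}{\lambda}\sum_jd_jr_j .
$$

**Theorem 1.** *For all $M\ge1$ and $\beta,T,\lambda>0$,*

$$
\gamma^0_c(\lambda)\le\gamma_M(\lambda)\le\gamma^0_{c_+}(\lambda), \tag{3}
$$

$$
\frac{\|U-u\|^2}{\|u\|^2}=1-\frac{\hat\rho(\lambda)}{R}\le1-\frac c{c_+}<0.146 . \tag{4}
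$$

*Proof.* Substitution in (1) gives

$$
\lambda u_p=P+Lu_r,\qquad Lu_p=\lambda u_r+f,\qquad f=R\sum_jd_jw(r_j). \tag{5}
$$

Thus $(\lambda-L)u=P-f$, where $f$ is orthogonal to every linear function. If $u'$ and $R'$ correspond to another value $\lambda'$, the skew-symmetry of $L$ yields

$$
(\lambda+\lambda')\langle u,u'\rangle=\langle P,u'\rangle+\langle u,P\rangle=MT(R+R'). \tag{6}
$$

In particular $\lambda\|u\|^2=MTR$. Likewise $\lambda\|U\|^2=\langle U,(\lambda-L)U\rangle=MT\hat\rho$. The first relation in (5) can be written $\lambda u=P+(\lambda+L)u_r$, so

$$
\lambda\langle U,u\rangle=\langle U,P\rangle+\langle(\lambda-L)U,u_r\rangle=MT\hat\rho=\lambda\|U\|^2. \tag{7}
$$

Therefore $\lambda\|U-u\|^2=MT(R-\hat\rho)$. This proves the equality in (4) and the lower bound in (3).

For the upper bound, let $\psi$ be in the domain of $L$ and orthogonal to $P$. Then $MT=\langle U,(\lambda+L)(P+\psi)\rangle$. The Cauchy-Schwarz inequality gives

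$$
(MT)^2\le\frac{MT\hat\rho}{\lambda}\left[\lambda^2MT+\lambda^2\|\psi\|^2+\|L(P+\psi)\|^2\right],
$$

that is,

$$
T\gamma_M(\lambda)\le\lambda\|\psi\|^2+\lambda^{-1}\|L(P+\psi)\|^2 . \tag{8}
$$

Take $\psi=\sum_{j\ne0}\zeta^{|j|}p_j$, with $\zeta$ now computed from $c_+$. Since $L(P+\psi)=\sum_jd_jV'(r_j)$,

$$
\gamma_M(\lambda)\le\frac{2\lambda\zeta^2}{1-\zeta^2}+\frac{2c_+^2(1-\zeta)^2}{\lambda(1-\zeta^2)}=\frac{2\lambda\zeta}{1-\zeta}=\gamma^0_{c_+}(\lambda).
$$

Consequently

$$
\frac{\hat\rho}{R}\ge\frac{(M-1)\lambda+\sqrt{\lambda^2+4c^2}}{(M-1)\lambda+\sqrt{\lambda^2+4c_+^2}}\ge\frac c{c_+},
$$

and Lemma 1 completes the proof. ∎

## IV. Statistical Behavior of the Heavy Impurity

We begin with the displacement. All its moments are diffusive, with constants independent of mass, temperature and anharmonicity.

**Theorem 2.** *For every $q>0$ and $t\ge M/c$,*

$$
C_q^{-1}(Tt/c)^{q/2}\le\langle|X(t)-X(0)|^q\rangle\le C_q(Tt/c)^{q/2}. \tag{9}
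$$

*The upper bound holds for all $t>0$, as does $\langle|P(t)-P(0)|^q\rangle\le C_q(cTt)^{q/2}$.*

*Proof.* For the upper bounds we may take $q\ge2$. Independent centered variables satisfy $\|\sum\chi_j\|_q^2\le C_q\sum\|\chi_j\|_q^2$, by the Marcinkiewicz-Zygmund and Minkowski inequalities. Hence the $L^q$ and $L^2$ norms are comparable on linear functions, and (2) gives $\|f\|_q\le C_q\lambda\|u_r\|$.

We have $U=u+(\lambda-L)^{-1}f$. By orthogonality, $\|u_r\|\le\|u\|$ and $\lambda\|u_r\|\le\|P-\lambda u\|$. With $W=P-\lambda U=-LU$, it follows that

$$
\|U\|_q^2\le C_q\|u\|^2\le C_q\frac{M^2T}{2c\lambda},
$$

$$
\|W\|_q^2\le C_q\|P-\lambda u\|^2=C_qTR\gamma^0_c\le C_q\frac{2cT}{\lambda}.
$$

Both upper bounds follow by stationarity on taking $\lambda=1/t$ in

$$
M[X(t)-X(0)]=U(0)-U(t)+\lambda\int_0^tU(t')\,dt',
$$

$$
P(t)-P(0)=W(t)-W(0)-\lambda\int_0^tW(t')\,dt' .
$$

For the lower bound, let $\sigma$ be the spectral measure of $\rho$, so that $\hat\rho(\lambda)=\int\lambda(\lambda^2+\omega^2)^{-1}\sigma(d\omega)$. Put $N(x)=\sigma([-x,x])$. By Theorem 1, $N(x)\le2x\hat\rho(x)\le Mx/c$. Integration by parts then gives $\int_{|\omega|>x}\omega^{-2}\sigma(d\omega)\le2M/(cx)$. For $\lambda\le c/M$ we obtain

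$$
\frac M{4c}\le\frac{M}{M\lambda+2c_+}\le\hat\rho(\lambda)\le\frac{N(x)}\lambda+\frac{2M\lambda}{cx}.
$$

The choice $x=1/t$, $\lambda=x/16$ yields $N(1/t)\ge M/(128ct)$. Hence

$$
\langle[X(t)-X(0)]^2\rangle=\frac TM\int\frac{4\sin^2(\omega t/2)}{\omega^2}\,\sigma(d\omega)\ge\frac{Tt^2}{2M}N(1/t)\ge\frac{Tt}{256\,c}.
$$

This proves the lower bound for $q\ge2$. For $q<2$, apply Hölder's inequality between the exponents $q$ and $4$. ∎

Next we consider the law of the whole trajectory. By (4), if the friction attains its lower bound, the motion is asymptotically linear in the initial data. A condition on the two-point function thus forces the process to be Gaussian and Markovian.

**Theorem 3.** *Consider any sequence of parameters $(M,\beta,T)$ and time units $\theta$, and the condition*

$$
\gamma_M(\alpha/\theta)/2c\to1\quad\text{for every }\alpha>0. \tag{10}
$$

*(a) Let $M\to\infty$ and $\theta=M/2c$. Then $Y(t)=P(\theta t)/\sqrt{MT}$ converges in law on $C[0,\infty)$ to the stationary Ornstein-Uhlenbeck process with covariance $e^{-|t|}$ if and only if (10) holds.*

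*(b) Let $c\theta/M\to\infty$, with $M$ bounded or not. Then $Z(t)=\sqrt{c/(T\theta)}\,[X(\theta t)-X(0)]$ converges in law on $C[0,\infty)$ to standard Brownian motion if and only if (10) holds.*

*(c) In both cases (10) holds whenever $\beta T\to0$, however slowly.*

*Proof.* Theorem 2 with $q=4$ gives tightness. Put $\lambda=\alpha/\theta$. In both cases $\lambda/c\to0$ and $M\lambda/c$ is bounded. Thus $\gamma^0_c/2c\to1$, and (10) is equivalent to $\hat\rho/R\to1$.

The Laplace transforms of the paths are

$$
\int_0^\infty e^{-\alpha t}Y\,dt=\frac{U}{\theta\sqrt{MT}},\qquad \alpha\int_0^\infty e^{-\alpha t}Z\,dt=\sqrt{\frac c{T\theta}}\,\frac UM . \tag{11}
$$

Replace $U$ by $u$. By (6), the covariances of the resulting variables tend respectively to

$$
\frac1{\alpha+\alpha'}\left(\frac1{1+\alpha}+\frac1{1+\alpha'}\right)\qquad\text{and}\qquad\frac1{\alpha+\alpha'} .
$$

These are the covariances of the same transforms of the two claimed limits.

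The variable $u$ is a sum of independent terms with uniformly bounded kurtosis. The term $RP$ is Gaussian. Every other term has variance at most $TR^2\le(\lambda/2c)\|u\|^2$, because $c(1-\zeta)\le\lambda$. Lyapunov's central limit theorem therefore applies jointly to finitely many values of $\alpha$.

Under (10), Eq. (4) transfers this convergence from $u$ to $U$. The tails of the integrals (11) are uniformly small in $L^1$, and a continuous path is determined by its transforms at $\alpha=1,2,\ldots$ This identifies every subsequential limit.

Conversely, suppose that the paths converge to the stated limit. The variables (11) are bounded in $L^4$, so their variances converge as well. Hence $\hat\rho/R=\|U\|^2/\|u\|^2\to1$.

Part (c) follows from (3) and $1\le c_+^2/c^2\le1+3\beta T$. ∎

We now turn to the dependence on the energy density $\epsilon=T/2+\langle V\rangle=s+\frac34\kappa\beta s^2$. Solving for $s$ gives

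$$
c^2=\tfrac13\left(1+2\sqrt{1+3\kappa\beta\epsilon}\right).
$$

Also $4\epsilon=3T+s$, so $\epsilon\le T\le4\epsilon/3$. Letting $\lambda\to0$ in (3) gives the scaling law.

**Corollary.** *At every energy density,*

$$
\frac\tau M=\frac DT=\frac{\phi}{2}\left[\frac{1+2\sqrt{1+3\kappa\beta\epsilon}}3\right]^{-1/2}, \tag{12}
$$

*where $0.854<c/c_+\le\phi\le1$ and $\kappa_\infty\le\kappa\le3$. In particular, up to absolute constants,*

$$
\tau\asymp M(1+\beta\epsilon)^{-1/4},\qquad D\asymp\epsilon\,(1+\beta\epsilon)^{-1/4}.
$$

## V. Relaxation Time at Weak Anharmonicity

Only the factor $\phi$ in (12) depends on the dynamics. With $g=\beta T$, Theorem 1 gives $1-\phi=O(g^2)$. We now show that the terms of order $g^2$ and $g^3$ vanish.

For a local polynomial $F$ of the equal-mass chain, let $F^{(j)}$ be its translate by $j$ particles. Define

$$
\|F\|_H^2=\sum_j\operatorname{Cov}(F,F^{(j)}),\qquad \Delta=\frac1{c^2T}\inf_F\|w(r_0)-LF\|_H^2 ,
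$$

where $L$ is taken with equal masses. Differences of translates have seminorm zero. Since $Lr_0$ and $Lp_0$ are such differences, integration by parts shows that $LF$ is $H$-orthogonal to all linear functions. The same is true of $w(r_0)$.

**Theorem 4.** *Every friction coefficient satisfies $2c\le\gamma\le2c\sqrt{1+\Delta}$, and*

$$
\Delta\le Cb^{13/4}\ln(1/b). \tag{13}
$$

*Consequently, uniformly in $M$ as $g\to0$,*

$$
\frac{2\tau}M=\frac{2D}T=1-\frac32g+\frac{87}8g^2-\frac{2115}{16}g^3+O\!\left(g^{13/4}\ln\frac1g\right). \tag{14}
$$

*Proof.* **Step 1: the bound on $\gamma$.** Fix a centered $F$ and put

$$
c_F^2=\|V'(r_0)-LF\|_H^2/T=c^2+\|w(r_0)-LF\|_H^2/T .
$$

In (8) take $\zeta=1-\lambda/c_F$ and

$$
\psi=\sum_{j\ne0}\zeta^{|j|}p_j-\sum_{|j|>n}d_jF^{(j)},
$$

with $n$ so large that these translates do not involve $r_{-1}$, $P$ or $r_0$. The right side of (8) is then independent of $M$. Up to a fixed number of terms of size $O(\lambda)$, $L(P+\psi)$ equals $\sum_jd_j[V'(r_0)-LF]^{(j)}$.

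As $\lambda\to0$, $\lambda^{-1}\sum_jd_jd_{j+l}\to1/c_F$ for each $l$. Thus $\lambda^{-1}\|L(P+\psi)\|^2\to Tc_F$. The second sum in $\psi$ has norm $O(\sqrt\lambda)$, so $\lambda\|\psi\|^2\to Tc_F$ as well. Hence $\gamma\le2c_F$, and we minimize over $F$.

**Step 2: comparison with Gaussian norms.** Put $z_{2j}=y_j$ and $z_{2j-1}=\xi_j=p_j/\sqrt T$. Then $L=c(L_0+bL_1)$, where the derivations $L_0$ and $L_1$ are given by

$$
L_0z_n=z_{n+1}-z_{n-1},\qquad L_1=\sum_jh(y_j)(\partial_{\xi_j}-\partial_{\xi_{j+1}}).
$$

Let $\|\cdot\|_*$ be the $H$-distance to the linear functions. By (2) and the orthogonality noted above,

$$
\Delta=b^2\inf_F\|h(y_0)-(L_0+bL_1)F\|_*^2 . \tag{15}
$$

Let $\mathcal F_m$ be the span of the Hermite monomials $\prod_n\mathrm{He}_{\nu_n}(z_n)$ of total degree $m$. We write $|F|$ and $\|F\|_G$ for the $H$ seminorm and the $L^2$ norm computed with independent standard Gaussian $z_n$. Colons denote Wick products for that measure. We claim that

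$$
\|F\|_*+\|L_1F\|_*\le C|F|\qquad(F\in\mathcal F_3\text{ or }F\in\mathcal F_5). \tag{16}
$$

We may assume that $F$ contains at most one monomial from each translation class. Then $|F|^2$ is comparable to the sum of the squared coefficients. In the Gibbs state, products of centered one-variable factors are orthogonal unless they involve the same set of variables. It is therefore enough to write $F$ and $L_1F$, modulo linear functions, as sums of such products, with each set of variables occurring a bounded number of times up to translation.

In $F$, the only noncentered factor is $\mathrm{He}_4(y_i)$. It multiplies a single variable, so centering it changes $F$ by a linear function and $L_1F$ by differences of translates.

After this centering, each monomial produces at most ten terms of $L_1F$. In each term the factor in one variable $y_i$ is multiplied by $h(y_i)$. The new factor is centered, by parity or by $\langle hy\rangle=0$, unless it is $h\,\mathrm{He}_3$. In that case the rest of the term is a single variable, and centering again costs only a linear function.

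Each term contains all variables of its parent monomial, except possibly one $\xi$ adjacent to $y_i$. The multiplicities are thus bounded. Since the moments of $y$ are also bounded, (16) follows.

**Step 3: the remainder.** For $F_3\in\mathcal F_3$ let

$$
Q=(\partial_{\xi_0}-\partial_{\xi_1})\sum_jF_3^{(j)}\in\mathcal F_2,\qquad Q'=\partial_{y_0}Q,\qquad K={:}y_0^3Q{:}\in\mathcal F_5 .
$$

Up to translations of its terms, $L_1F_3=h(y_0)Q$. Since $h=\mathrm{He}_3+(3-\kappa)y$, Wick's product formula gives

$$
h(y_0)Q=K+3\,{:}y_0^2Q'{:}+(3-\kappa)\,{:}y_0Q{:}+\text{linear terms}.
$$

Write $F=\sum a(n_1,\ldots,n_m)\,{:}z_{n_1}\cdots z_{n_m}{:}$ with $a$ symmetric, and call $\hat F(k)=\sum_na(n)e^{in\cdot k}$ its kernel. Up to constants, $\|F\|_G$ is the $L^2$ norm of $\hat F$ on the torus. By Poisson summation, $|F|$ is a constant times its $L^2$ norm on the two sheets $k_1+\cdots+k_m\in\{0,\pi\}$ mod $2\pi$.

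The operator $L_0$ generates orthogonal transformations of $z$, so it preserves Wick order. It multiplies kernels by $i\Omega$, where $\Omega=2\sum_l\sin k_l$. Moreover,

$$
\hat Q(k_1,k_2)=3i\sum_{k_3}\sin k_3\,\hat F_3(k_1,k_2,k_3), \tag{17}
$$

where $k_3$ takes one value on each sheet. Wick multiplication by a power of $y_0=z_0$ only adds variables to a kernel and symmetrizes it. Hence $|K|+|{:}y_0Q{:}|\le C\|Q\|_G$ and $|{:}y_0^2Q'{:}|\le C\|Q'\|_G$.

Take $F=F_3+F_5$ in (15), with $F_5\in\mathcal F_5$. Using (16) and $3-\kappa\le Cb$, we find

$$
\frac{\Delta}{Cb^2}\le|\mathrm{He}_3(y_0)-L_0F_3|^2+b^2\|Q'\|_G^2+b^4\|Q\|_G^2+|bK+L_0F_5|^2+b^2|F_5|^2 . \tag{18}
$$

The right side is continuous in $F_3$ and $F_5$ for the seminorm $|\cdot|$, and trigonometric polynomials are dense in $L^2$ of the sheets. We may therefore insert any symmetric square-integrable kernels with $\hat F(-k)=\overline{\hat F(k)}$.

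**Step 4: three-wave terms.** Put $e_l=|\sin(k_l/2)|$ on the sheet $\sum k_l=0$, and $e_l=|\cos(k_l/2)|$ on the sheet $\sum k_l=\pi$. On both sheets,

$$
|\Omega|=8e_1e_2e_3,\qquad|\sin k_l|\le2e_l .
$$

Let $0<\eta<1/2$. Choose $\hat F_3=1/(i\Omega)$ where $e_1e_2$, $e_2e_3$ and $e_1e_3$ all exceed $\eta$, and $\hat F_3=0$ elsewhere. This kernel is bounded.

The kernel of $\mathrm{He}_3(y_0)$ is $1$, and the set $\{e_1e_2\le x\}$ has area at most $Cx\ln(2/x)$ for $x\le1$. Thus

$$
|\mathrm{He}_3(y_0)-L_0F_3|^2\le C\eta\ln\frac1\eta,\qquad \|Q\|_G^2\le C\int_{e_1e_2>\eta}\frac{dk_1dk_2}{(e_1e_2)^2}\le\frac C\eta\ln\frac1\eta .
$$

The kernel of $Q'$ is a constant times $\int\hat Q\,dk_2$. By the symmetry $k_2\leftrightarrow k_3$, we may replace $\sin k_3$ in this integral by $\frac12(\sin k_2+\sin k_3)=\frac14\Omega-\frac12\sin k_1$. Now

$$
|\Omega\hat F_3|\le1,\qquad|\sin k_1\,\hat F_3|\le\eta^{-3/10}(e_2e_3)^{-7/10}.
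$$

The integral of $(e_2e_3)^{-7/10}$ over $k_2$ is a convolution of two functions in $L^{4/3}$. By Young's inequality it is square integrable in $k_1$. Therefore $\|Q'\|_G^2\le C\eta^{-3/5}$.

**Step 5: five-wave terms.** Fix $k_1,k_2,k_3$ and a sheet. Then $v=k_4+k_5$ is fixed, and

$$
\sin k_4+\sin k_5=2\sin(v/2)\cos(k_4-v/2).
$$

The set of $k_4$ with $|\Omega|\le x$ thus has length at most $C\sqrt{x/|\sin(v/2)|}$. This is integrable in $k_3$, uniformly in $k_1$ and $k_2$. Since $\hat K$ is the symmetrization of $\hat Q(k_1,k_2)$, integration over the sheets gives

$$
\int_{|\Omega|\le x}|\hat K|^2\le C\sqrt x\,\|Q\|_G^2,\qquad\text{and hence}\qquad\int_{|\Omega|>b}\frac{|\hat K|^2}{\Omega^2}\le Cb^{-3/2}\|Q\|_G^2 .
$$

Choose $\hat F_5=-b\hat K/(i\Omega)$ where $|\Omega|>b$, and zero elsewhere. The last two terms of (18) are then at most $Cb^{5/2}\|Q\|_G^2$. Altogether,

$$
\frac\Delta{Cb^2}\le\eta\ln\frac1\eta+b^2\eta^{-3/5}+\frac{b^{5/2}}\eta\ln\frac1\eta .
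$$

The choice $\eta=b^{5/4}$ proves (13).

Finally, expanding the Gibbs integral for $s$ gives $c^{-2}=s/T=1-3g+24g^2-297g^3+O(g^4)$. Its square root, together with $2/\gamma=c^{-1}[1+O(\Delta)]$ and $b=g+O(g^2)$, gives (14). ∎

## VI. Discussion

We first compare (12) with the published simulations, which used $\beta=0.1$. The static factor $1/c$ changes its behavior when $3\kappa\beta\epsilon$ is of order one, that is, near $\epsilon=1$. This is where the crossover was observed. Using only $\kappa_\infty\le\kappa\le3$, its logarithmic slope between the ends of each fitting range is bounded as follows.

| Range of $\epsilon$ | Slope of $1/c$ | Fitted exponent of $\tau$ |
|---|---|---|
| 1 to 10 | between $-0.16$ and $-0.11$ | $-0.136$ [4] |
| 1 to 100 | between $-0.19$ and $-0.16$ | $-0.182$ [5] |

The fitted values are thus consistent with effective exponents of a smooth curve whose asymptotic exponent is $-1/4$. Likewise, the law $D\propto\epsilon^{0.964}$ cannot persist, since $D$ undergoes the same crossover, from exponent $1$ to $3/4$.

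At $\epsilon=10$, the temperature $T=11.61$ reported in Ref. [4] gives $s=4\epsilon-3T=5.17$. Our bounds $T/c_+\le2D\le T/c$ are then approximately $7.27$ and $7.75$. The finite-time reference slope $7.95$ of Ref. [4] is about 3% higher, which is comparable to the scatter reported there.

Equation (4) also limits how much chaos can affect the impurity. The quantity $U/M=\lambda\int_0^\infty e^{-\lambda t}[X(t)-X(0)]\,dt$ is the displacement averaged over times of order $1/\lambda$. By (7), its squared correlation coefficient with $u$ is $\hat\rho/R>0.854$. More than 85% of its variance is therefore explained by an explicit linear function of the initial data. This holds at every energy, however far $1/\lambda$ exceeds the Lyapunov time.

Our results leave one question open. At a fixed positive $\beta T$ we have not proved that $\gamma_M(\lambda)$ has a limit, or that the scaling limit of the motion is Gaussian. By Theorems 3 and 4, both statements and the exact value $\tau=M/2c$ would follow from $\Delta=0$. Now $c^2T\Delta$ is the squared norm of the projection of $w$ on the $H$-orthogonal complement of all the $LF$, that is, on the extensive conserved quantities. Since $w$ is orthogonal to stretch, momentum and energy, $\phi<1$ would require an additional conserved quantity. None is expected, but we have not excluded one.

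## VII. Conclusions

We have proved that an impurity of any mass $M\ge1$ diffuses normally in the FPU $\beta$ chain at every temperature. Its relaxation time and diffusion coefficient equal the thermodynamic values $M/2c$ and $T/2c$ to within 15% at all energies, and exactly through third order in $\beta T$. The harmonic Langevin limit survives whenever $\beta T\to0$, with no condition relating the anharmonicity to the mass. The change of scaling of the relaxation time follows from the thermal stiffening of the chain, and so it is not by itself evidence of microscopic chaos.
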